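\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\PRS}{\mathcal{PRS}}
\newcommand{\SPRS}{\mathcal{SPRS}}
\newcommand{\rc}{\rho^{\mathrm{cr}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Priority Riemann solvers at general junctions:\\ existence, generic uniqueness and ill-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study traffic flow at a junction governed by the Priority Riemann Solver ($\PRS$) of Delle Monache, Goatin and Piccoli. These authors obtained existence of solutions for at most two incoming and two outgoing roads, a positive distribution matrix and data of bounded variation. We prove existence for any number of roads and all measurable data, for $\PRS$ with a positive matrix and for the solver with softer priorities with any matrix. Positivity cannot be dropped for $\PRS$: we give smooth data with no solution. For piecewise analytic fluxes, the solution is unique for generic data. However, uniqueness fails for some smooth data, already on a $2\times2$ junction. For a smooth flux, a positive matrix gives uniqueness for all data and priorities exactly when it has rank one.

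\noindent\textbf{AMS subject classifications}: 90B20, 35L65
\end{abstract}

\section{Introduction}

In first order models of traffic on networks, a scalar conservation law on each road is coupled to the others by a Riemann solver at each junction \cite{HR95,CGP05}. The main existence theorem, due to Garavello and Piccoli \cite{GP09}, applies to solvers with three structural properties. Uniqueness is known for $L^1$-contractive couplings \cite{ACD17,H21}, which do not prescribe where drivers turn, and for simple merges and diverges \cite{HPS16}.

Delle Monache, Goatin and Piccoli \cite{DGP} introduced two solvers built from a distribution matrix $A$ and a priority vector $P$: the Priority Riemann Solver $\PRS$ and a variant $\SPRS$ with softer priorities. For positive $A$ both agree with the vanishing buffer limit of Bressan and Nordli \cite{BNo17}. The theorem of \cite{GP09} does not cover them. In \cite{DGP} it is adapted by tracking the largest admissible multiple $\bar h$ of $P$, and a study of all wave interactions then gives existence for $\PRS$ with $n\le2$ incoming roads, $m\le 2$ outgoing roads, $0<a_{ji}<1$ and BV data. The approach was later carried over to second order models \cite{BBBP}. We know of no existence theorem for $\PRS$ at a general junction, or for $\SPRS$ with a general matrix.

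Here we prove existence for all $n$ and $m$ and all measurable data, for $\PRS$ with positive $A$ and for $\SPRS$ with any $A$. For BV data we also obtain a bound on the variation of the flux, uniform in time (Theorem~\ref{th:ex}). The restriction on $\PRS$ cannot be removed, since a $3\times2$ junction with vanishing entries may have no solution (Theorem~\ref{th:nonex}).

We then ask whether the problem is well posed. For piecewise analytic fluxes, uniqueness and continuous dependence hold at all piecewise analytic data and on a dense $G_\delta$ set of data (Theorem~\ref{th:un}). In general they fail. For every positive $A$ of rank at least two, and an open set of priorities, there are $C^\infty$ data with a continuum of solutions, and no choice among them is continuous (Theorem~\ref{th:nonun}). This includes a $2\times2$ junction simulated in \cite{DGP}. The closest earlier examples are those of Bressan and Yu \cite{BY15}, in which the turning fractions travel with the cars, and either the data are merely measurable or the network has several nodes. Ours has one node, a constant matrix and smooth data. In particular, the limit problem in the convergence conjecture of \cite{BNo17}, made for one node and BV data, need not have a unique solution.

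The proofs use two tools. The first is the Lax formula, which reduces the problem to a constrained evolution of the fluxes at the junction. This use of cumulative counts goes back to Newell \cite{N93}; see \cite{HPS16} for triangular fluxes and \cite{BNg15} for junctions with buffers. The second is a concave function $\Psi$ of which the solver is a sharp maximizer. It comes from recognizing $\SPRS$ as a weighted max-min fair allocation \cite{BG92}, and from the representation of lexicographic max-min orders by ordered weighted sums \cite{Y97}. The leading term of $\Psi$ is a multiple of $\bar h$, and one inequality for $\Psi$ replaces the study of interactions.

Section~\ref{sec:basics} fixes the notion of solution and states the reduction. Section~\ref{sec:solver} constructs $\Psi$. Existence is proved in Section~\ref{sec:ex} and uniqueness in Section~\ref{sec:un}, while Section~\ref{sec:counter} contains the counterexamples. The proofs concerning a single road are in the Appendix.

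\section{Basics}\label{sec:basics}

Consider a junction with incoming roads $I_i=\,]-\infty,0]$, $1\le i\le n$, and outgoing roads $I_j=[0,+\infty[$, $n<j\le n+m$. On each road the density $\rho_l\in[0,1]$ satisfies
\begin{equation}\label{eq:CP}
\partial_t\rho_l+\partial_xf_l(\rho_l)=0,\qquad \rho_l(0,\cdot)=\rho_{0,l}.
\end{equation}
We keep the hypothesis of \cite{DGP}, but let the flux depend on the road:
\begin{itemize}
\item[\bf(H)] $f_l:[0,1]\to\R$ is Lipschitz and concave, vanishes at $0$ and $1$, and has a unique maximum point $\rc_l\in\,]0,1[$.
\end{itemize}
Let $c_l=f_l(\rc_l)$ and let $L$ be a common Lipschitz constant. Demand and supply are
\[
\gamma_i^{\max}(r)=f_i(\min\{r,\rc_i\}),\qquad \gamma_j^{\max}(r)=f_j(\max\{r,\rc_j\}).
\]
We denote by $\X$ the set of measurable data $\rho_0=(\rho_{0,l})$ with values in $[0,1]$. With the $L^1_{loc}$ topology it is completely metrizable. For vectors, $|\cdot|$ is the $\ell^1$ norm and inequalities are componentwise.

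An entropy solution on $I_l$ is a function in $C([0,+\infty[;L^1_{loc}(I_l))$, with values in $[0,1]$, that satisfies Kruzhkov's inequalities in the interior. Since $f_l$ is constant on no interval, it has a strong trace $\rho_l(\cdot,0)$ in $L^1_{loc}$ \cite{P07}. We call $f_l(\rho_l(\cdot,0))$ its \emph{boundary flux}.

The substitution $\rho\mapsto1-\rho(t,-x)$, $f\mapsto f(1-\cdot)$ turns an outgoing road into an incoming one and supply into demand. We therefore write formulas for a single road in the incoming case only. For two entropy solutions and $0\le R\le\infty$, Kruzhkov's inequality \cite{K70} gives
\begin{multline}\label{eq:K}
\int_{-R}^0|\rho-\tilde\rho|(t,x)\,dx+\int_0^t\big[\sgn(\rho-\tilde\rho)(f(\rho)-f(\tilde\rho))\big](s,0)\,ds\\
\le\int_{-R-Lt}^0|\rho-\tilde\rho|(0,x)\,dx .
\end{multline}
In the region $x<-Lt$, an entropy solution agrees with the solution on the whole line for any extension of its datum. Extending a BV datum by a constant, we get
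\begin{equation}\label{eq:short}
\|\rho(\tau)-\rho(0)\|_{L^1}\le L\tau\,\big(\TV(\rho(0))+1\big).
\end{equation}

Fix a matrix $A=(a_{ji})$ with $a_{ji}\ge0$ and $\sum_ja_{ji}=1$. We call it \emph{positive} if all $a_{ji}>0$. Fix priorities $p_i>0$ with $\sum_ip_i=1$. For $u\in\R_+^{n+m}$ put
\[
B=(b_{li})=\begin{pmatrix}\mathrm{Id}\\ A\end{pmatrix},\qquad
\Omega(u)=\{\gamma\in\R^n_+:B\gamma\le u\}.
\]
The constraint $l$ is \emph{tight} at $\gamma$ if $(B\gamma)_l=u_l$. Each solver is given by a map $u\mapsto Q(u)\in\Omega(u)$ from demands and supplies to incoming fluxes, recalled in Section~\ref{sec:solver}.

\begin{definition}\label{def:sol}
A \emph{solution} of the Cauchy problem is a family of entropy solutions of \eqref{eq:CP} such that, for a.e.\ $t$ and all $l$,
\[
f_l(\rho_l(t,0))=\big(BQ(u(t))\big)_l,\qquad\text{where } u_l(t)=\gamma_l^{\max}(\rho_l(t,0)).
\]
\end{definition}

This says that the traces form an equilibrium of the Riemann solver, and it implies conservation of cars. In \cite{DGP} the traces are obtained by requiring $\rho_l(t,\cdot)\in BV$ for a.e.\ $t$. We recover this property for BV data and uniformly concave $C^2$ fluxes. Under (H) alone it can fail, see Remark~\ref{rem:BV}.

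The next result shows that each datum acts on the junction through one function of time.

\begin{prop}\label{prop:road}
Each datum $\rho_{0,l}$ determines a measurable function $g_l:[0,+\infty[\,\to[0,c_l]$, its \emph{free flux}, with the following properties.
\begin{enumerate}
\item[(a)] A measurable $\varphi:[0,+\infty[\,\to[0,c_l]$ is the boundary flux of an entropy solution with datum $\rho_{0,l}$ if and only if $z(t)=\int_0^t(g_l-\varphi)\ge0$ for all $t$. This solution is unique.
\item[(b)] For this solution, $\gamma_l^{\max}(\rho_l(t,0))$ equals $c_l$ a.e.\ on $\{z>0\}$, and $g_l(t)$ a.e.\ on $\{z=0\}$.
\item[(c)] The map $\rho_{0,l}\mapsto g_l$ is continuous in $L^1_{loc}$, and $\TV(g_l)\le L(\TV(\rho_{0,l})+1)$.
\end{enumerate}
On an incoming road $g_l=G'$, where
\begin{equation}\label{eq:G}
G(t)=\min_{-Lt\le y\le0}\Big\{\int_y^0\rho_{0,l}+\max_{r\in[0,1]}\big(tf_l(r)+yr\big)\Big\}.
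\end{equation}
\end{prop}

The proof is given in the Appendix, and applies equally on a bounded time interval. A constant datum $r$ has free flux $\gamma_l^{\max}(r)$. Parts (a) and (b) give at once:

\begin{corollary}\label{cor:red}
Solutions of the Cauchy problem correspond bijectively, through their incoming boundary fluxes, to the measurable $\gamma:[0,+\infty[\,\to\R^n_+$ that solve the \emph{reduced problem}
\begin{equation}\label{eq:red}
z(t):=\int_0^t(g-B\gamma)\ge0\ \text{ for all }t,\qquad \gamma(t)=Q(u(t))\ \text{ for a.e. }t,
\end{equation}
where
\begin{equation}\label{eq:u}
u_l(t)=\begin{cases}c_l&\text{if }z_l(t)>0,\\ g_l(t)&\text{if }z_l(t)=0.\end{cases}
\end{equation}
\end{corollary}

Here $z_i$ is the queue on an incoming road and $z_j$ the unused room on an outgoing one. We often use that the derivative of a Lipschitz function vanishes a.e.\ on its zero set. In particular $(B\gamma)_l=g_l$ a.e.\ on $\{z_l=0\}$.

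\section{Variational description of the priority solvers}\label{sec:solver}

Algorithms 1 and 2 of \cite{DGP} can be described as follows. A parameter $h$ increases from $0$, and each incoming road $i$ carries the flux $hp_i$ until it is frozen. Road $i$ is frozen when $hp_i=u_i$. When an outgoing constraint $j$ fed by an unfrozen road becomes tight, $\PRS$ freezes all roads, while $\SPRS$ freezes those with $a_{ji}>0$. In a tie, the outgoing constraint is treated first. Thus $\PRS$ selects the fluxes
\begin{equation}\label{eq:hard}
\min\{u_i,hp_i\},\quad h=\inf\Big\{s\ge0:\sum_ia_{ji}\min\{u_i,sp_i\}=u_j\text{ for some nonzero row }j\Big\},
\end{equation}
with $\inf\emptyset=+\infty$. The two solvers agree when $A$ is positive. From now on, except in Theorem~\ref{th:nonex}, $Q$ is the map given by $\SPRS$.

We call $\gamma_i/p_i$ the \emph{level} of road $i$. The next notion is standard for max-min fair allocations \cite{BG92}.

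\begin{definition}
A point $\gamma\in\Omega(u)$ has the \emph{bottleneck property} if for every $i$ there is a tight constraint $l$ with $b_{li}>0$ such that $\gamma_k/p_k\le\gamma_i/p_i$ whenever $b_{lk}>0$.
\end{definition}

The point $Q(u)$ has this property: take for $l$ the constraint that froze road $i$.

Let $\Lambda\ge1$ be the largest of the ratios $b_{lk}p_k/(b_{li}p_i)$ with $b_{li}>0$. Set $w_k=(2\Lambda+1)^{-k}$ and $\kappa=w_n/3$. For permutations $\pi$ of $\{1,\dots,n\}$ define
\[
\ell_\pi(\gamma)=\sum_{k=1}^nw_k\frac{\gamma_{\pi(k)}}{p_{\pi(k)}},\qquad
\Psi(\gamma)=\min_\pi\ell_\pi(\gamma),\qquad V(u)=\Psi(Q(u)).
\]
We say that $\pi$ \emph{sorts} $\gamma$ if the levels $\gamma_{\pi(k)}/p_{\pi(k)}$ are nondecreasing in $k$. In that case $\Psi(\gamma)=\ell_\pi(\gamma)$, by the rearrangement inequality. The lowest level of $Q(u)$ is the quantity $\bar h$ of \cite{DGP}.

\begin{prop}\label{prop:key}
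Let $\gamma^*\in\Omega(u)$ have the bottleneck property. Let $\delta\in\R^n$ satisfy $(B\delta)_l\le0$ for every $l$ tight at $\gamma^*$. Then some $\pi$ sorting $\gamma^*$ satisfies $\ell_\pi(\delta)\le-\kappa|\delta|$.
\end{prop}

\begin{proof}
Put $\zeta_i=\delta_i/p_i$. Number the roads by increasing level of $\gamma^*$, breaking ties by increasing $\zeta_i$, and let $\pi$ be the identity.

Suppose $\zeta_i>0$ and let $l$ be a bottleneck of $i$. Any $k>i$ with $b_{lk}>0$ has the same level as $i$, so $\zeta_k>0$. Hence $\sum_kb_{lk}p_k\zeta_k\le0$ gives $b_{li}p_i\zeta_i\le\sum_{k<i}b_{lk}p_k\zeta_k^-$. Thus $\zeta_i^+\le\Lambda\sum_{k<i}\zeta_k^-$ for all $i$. Since $\sum_{i>k}w_i\le w_k/(2\Lambda)$, we obtain
\[
\sum_iw_i\zeta_i^+\le\frac12\sum_kw_k\zeta_k^-.
\]
Therefore $\sum_iw_i\zeta_i\le-\frac13\sum_iw_i|\zeta_i|\le-\kappa|\delta|$.
\end{proof}

\begin{corollary}\label{cor:Q}
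\begin{enumerate}
\item[(a)] $Q(u)$ is the only point of $\Omega(u)$ with the bottleneck property, and
\begin{equation}\label{eq:sharp}
\kappa|Q(u)-\gamma|\le V(u)-\Psi(\gamma)\qquad\text{for all }\gamma\in\Omega(u).
\end{equation}
\item[(b)] $V$ is nondecreasing, and $V$ and $Q$ are Lipschitz.
\item[(c)] $Q(u)$ does not change if we increase components $u_l$ that are not tight at $Q(u)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\gamma^*$ have the bottleneck property and let $\gamma\in\Omega(u)$. Proposition~\ref{prop:key} applies to $\delta=\gamma-\gamma^*$ and gives $\Psi(\gamma)\le\ell_\pi(\gamma)\le\Psi(\gamma^*)-\kappa|\delta|$. So $\gamma^*$ is the unique maximizer of $\Psi$ on $\Omega(u)$. This proves (a) and the monotonicity of $V$. Part (c) holds because the bottleneck property is preserved.

Given $u$ and $u'$, let $b$ be the least positive entry of $B$ and put $\gamma_i'=(Q_i(u)-|u-u'|/b)^+$. Each $(B\gamma')_l$ is either zero or at most $u_l-|u-u'|$, so $\gamma'\in\Omega(u')$. Thus $V(u')\ge\Psi(\gamma')\ge V(u)-C|u-u'|$, and $V$ is Lipschitz by symmetry. Now \eqref{eq:sharp} gives $|Q(u')-\gamma'|\le C|u-u'|$, so $Q$ is Lipschitz.
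\end{proof}

For positive $A$, the Lipschitz continuity of $Q$ was observed in \cite{BNo17}.

\section{Existence for Cauchy problems}\label{sec:ex}

\begin{theorem}\label{th:ex}
Assume (H) and let $n,m\ge1$ and $P$ be arbitrary. Consider $\SPRS$ with any $A$, or $\PRS$ with a positive $A$.
\begin{enumerate}
\item[(i)] Every $\rho_0\in\X$ admits a solution, defined for all $t\ge0$.
\item[(ii)] Let $\rho^\nu$ be solutions with data $\rho_0^\nu\to\rho_0$ in $\X$. Then a subsequence converges in $C([0,T];\X)$, for every $T$, to a solution with datum $\rho_0$.
\item[(iii)] If $\rho_0$ has bounded variation, there is a solution such that, for all $t\ge0$,
\[
\sum_l\TV\big(f_l(\rho_l(\cdot,0))\big)+\sum_l\TV\big(f_l(\rho_l(t,\cdot))\big)\le C\big(1+\TV(\rho_0)\big),
\]
where $C$ depends only on $A$, $P$ and $L$. On each road with $f_l\in C^2([0,1])$ and $f_l''<0$, it satisfies $\rho_l(t,\cdot)\in BV$ for a.e.\ $t$.
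\end{enumerate}
\end{theorem}

We first solve the reduced problem for step functions, and then show that its solutions pass to the limit. Throughout, $0\le g_l\le c_l$.

\begin{prop}\label{prop:step}
If $g$ is a step function with finitely many jumps, the reduced problem has a solution with $\TV(\gamma)\le C(1+\TV(g))$.
\end{prop}

\begin{proof}
Take $g$ right continuous and $t_0=0$. Suppose the solution is built up to time $t_k$. Let $u^k$ be given by \eqref{eq:u} at $t_k$. Put $\gamma=\gamma^k:=Q(u^k)$ until the first time $t_{k+1}>t_k$ at which $g$ jumps or a component of $z$ that was positive at $t_k$ vanishes.

If $z_l(t_k)=0$, then $(B\gamma^k)_l\le g_l(t_k)$. So either $z_l$ stays zero, or it becomes positive and $l$ is not tight. Hence on $]t_k,t_{k+1}[$ the vector \eqref{eq:u} is a constant $\bar u$, and $Q(\bar u)=\gamma^k$ by Corollary~\ref{cor:Q}(c). Thus \eqref{eq:red} holds on this interval.

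If $t_{k+1}<\infty$, let $v$ be given by \eqref{eq:u} with the new state $z(t_{k+1})$ and the old value $g(t_k)$. Then $v\le\bar u$ and $|u^{k+1}-v|\le|g(t_{k+1})-g(t_k)|$. Apply \eqref{eq:sharp} to $Q(v)\in\Omega(\bar u)$ and use that $Q$ and $V$ are Lipschitz. This gives
\begin{equation}\label{eq:inter}
\kappa|\gamma^{k+1}-\gamma^k|\le\Psi(\gamma^k)-\Psi(\gamma^{k+1})+C|g(t_{k+1})-g(t_k)|.
\end{equation}

If $g$ does not jump at $t_{k+1}$, the component that vanishes has $(B\gamma^k)_l>g_l=u_l^{k+1}$. Then $\gamma^{k+1}\ne\gamma^k$, and $\Psi$ strictly decreases by \eqref{eq:inter}. While $g$ is constant, $u^k$ takes at most $2^{n+m}$ values. So $t_{k+1}=\infty$ after finitely many steps. Summing \eqref{eq:inter} and using $0\le\Psi(\gamma^k)\le V(c_1,\dots,c_{n+m})$ gives the bound.
\end{proof}

\begin{prop}\label{prop:closure}
Let $\gamma^\nu$ solve the reduced problem for $g^\nu$, and let $g^\nu\to g$ in $L^1_{loc}$. Then a subsequence of $\gamma^\nu$ converges in $L^1_{loc}$ to a solution for $g$.
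\end{prop}

\begin{proof}
Along a subsequence, $g^\nu\to g$ a.e.\ and $\gamma^\nu\rightharpoonup\gamma$ weakly-$*$ in $L^\infty$. Then $z^\nu\to z=\int_0^t(g-B\gamma)\ge0$ locally uniformly. Define $u$ by \eqref{eq:u}. We have $\gamma\ge0$ and $(B\gamma)_l\le c_l$, and $(B\gamma)_l=g_l$ a.e.\ on $\{z_l=0\}$. Hence $\gamma(t)\in\Omega(u(t))$ a.e.

Let $\hat u^\nu=\max\{u^\nu,u\}$ and $e^\nu=|\hat u^\nu-u^\nu|$. If $z_l(t)>0$, then $u_l^\nu(t)=c_l$ for large $\nu$. If $z_l(t)=0$, then $u^\nu_l(t)\ge g_l^\nu(t)\to u_l(t)$. So $e^\nu\to0$ a.e.\ and in $L^1_{loc}$. Since $\gamma\in\Omega(\hat u^\nu)$, Corollary~\ref{cor:Q} gives
\begin{equation}\label{eq:two}
\kappa|\gamma^\nu-\gamma|\le\Psi(\gamma^\nu)-\Psi(\gamma)+Ce^\nu,\qquad V(u)\le\Psi(\gamma^\nu)+Ce^\nu .
\end{equation}

Choose measurably a permutation $\pi(t)$ sorting $\gamma(t)$. Then $\Psi(\gamma^\nu)-\Psi(\gamma)\le\ell_{\pi(t)}(\gamma^\nu-\gamma)$, and the integral of the right side over $[0,T]$ tends to zero. The first inequality in \eqref{eq:two} now shows that $\gamma^\nu\to\gamma$ in $L^1_{loc}$. The second then gives $V(u)\le\Psi(\gamma)$ a.e. By \eqref{eq:sharp}, $\gamma=Q(u)$.
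\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
For (i), approximate the free fluxes in $L^1_{loc}$ by step functions, and apply Propositions~\ref{prop:step} and~\ref{prop:closure} and Corollary~\ref{cor:red}.

In (ii), the free fluxes converge by Proposition~\ref{prop:road}(c). By Proposition~\ref{prop:closure}, a subsequence of the boundary fluxes converges in $L^1_{loc}$ to those of a solution with datum $\rho_0$. The densities then converge by \eqref{eq:K}.

In (iii), $g$ has bounded variation by Proposition~\ref{prop:road}(c). Choose the step functions with $\TV(g^\nu)\le\TV(g)$. The limit then satisfies $\TV(\gamma)\le C(1+\TV(\rho_0))$, which bounds the first sum. Apply \eqref{eq:K} to $\rho_l$ and its translate in time. With \eqref{eq:short}, this gives
\[
\|\rho_l(t+\tau)-\rho_l(t)\|_{L^1}\le\tau\Big(L\big(\TV(\rho_{0,l})+1\big)+\TV\big((B\gamma)_l\big)\Big).
\]
Since $\partial_xf_l(\rho_l)=-\partial_t\rho_l$ and $\rho_l$ is continuous in time, the factor of $\tau$ bounds $\TV(f_l(\rho_l(t,\cdot)))$ for every $t$. The last assertion is Proposition~\ref{prop:BV} in the Appendix.
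\end{proof}

\begin{remark}
Part (i) extends to any finite network. If all roads have length at least $d$, solve the problem at each junction separately for a time $d/(4L)$. The solutions coming from the two ends of a road agree on its middle half, so they can be glued. The step can be repeated because (i) requires no regularity of the data.
\end{remark}

\section{Uniqueness results}\label{sec:un}

We call a function \emph{piecewise analytic} if each compact interval in its domain splits into finitely many intervals, in the interior of each of which it agrees with a function analytic near the closure.

\begin{theorem}\label{th:un}
In the setting of Theorem~\ref{th:ex}, the following hold.
\begin{enumerate}
\item[(i)] If $A$ has rank one, every $\rho_0\in\X$ has a unique solution.
\item[(ii)] If all $f_l$ and $\rho_{0,l}$ are piecewise analytic, the solution is unique.
\item[(iii)] If all $f_l$ are piecewise analytic, the data with a unique solution form a dense $G_\delta$ subset of $\X$.
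\end{enumerate}
\end{theorem}

By Theorem~\ref{th:ex}(ii), continuous dependence holds at every datum with a unique solution. Part (i) contains the cases $n=1$ and $m=1$; compare \cite{HPS16} for $1\times2$ and $2\times1$ junctions.

For (ii) we need a criterion. The \emph{type} of $u$ is the set of constraints tight at $Q(u)$, together with the set of permutations sorting $Q(u)$. The bottleneck property describes the graph of $Q$ by finitely many linear conditions, so the vectors of a given type form a semialgebraic set. For $Z\subset\{1,\dots,n+m\}$, let $u^Z_l(t)=g_l(t)$ if $l\in Z$, and $u_l^Z(t)=c_l$ otherwise.

\begin{prop}\label{prop:type}
Suppose that, for every $Z$ and $t_0\ge0$, the type of $u^Z(t)$ is a.e.\ constant on some interval $]t_0,t_0+\varepsilon[$. Then the reduced problem has only one solution.
\end{prop}

\begin{proof}
Suppose two solutions agree up to a maximal time $t_0<\infty$. Let $Z=\{l:z_l(t_0)=0\}$ and $\gamma^*=Q(u^Z)$, and let $\gamma$ be either solution. On a short interval $]t_0,t_0+\varepsilon[$ the type of $u^Z$ is constant and $u\ge u^Z$. Hence $\Psi(\gamma)\ge\Psi(\gamma^*)$ there.

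Fix $t_1$ in this interval and put $\delta=\int_{t_0}^{t_1}(\gamma-\gamma^*)$. Let $l$ be tight at $\gamma^*$. If $l\in Z$, then $(B\delta)_l=-z_l(t_1)\le0$. If $l\notin Z$, then $(B\gamma)_l\le c_l=(B\gamma^*)_l$, so again $(B\delta)_l\le0$. Proposition~\ref{prop:key} gives a permutation $\pi$ with $\ell_\pi(\delta)\le-\kappa|\delta|$, which sorts $\gamma^*(t)$ a.e.\ in the interval. But
\[
\ell_\pi(\gamma)\ge\Psi(\gamma)\ge\Psi(\gamma^*)=\ell_\pi(\gamma^*),
\]
so $\ell_\pi(\delta)\ge0$ and $\delta=0$. As $t_1$ is arbitrary, both solutions equal $\gamma^*$ just after $t_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:un}]
(i) All columns of $A$ equal one vector $(a_j)$. Rows with $a_j=0$ impose no constraint, and we discard them. Let $S(u)=\min_ju_j/a_j$. Then $Q_i(u)=\min\{u_i,hp_i\}$, where either $\sum_iQ_i(u)=S(u)$ or $h=\infty$.

For two solutions $\gamma,\tilde\gamma$ put
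\[
\delta_i(t)=\int_0^t(\gamma_i-\tilde\gamma_i),\qquad D=\sum_i\delta_i,\qquad E=|D|+\sum_i|\delta_i|.
\]
We show that $E'\le0$ at a.e.\ $t$. We may assume that each of $\delta_i'$ and $D'$ vanishes at $t$ if the corresponding function does, and by symmetry that $h\ge\tilde h$.

If $\delta_i<0$, then $z_i>0$. So $u_i=c_i\ge\tilde u_i$ and $\delta_i'\ge0$. Hence $E'\le(1+\sgn D)D'$, which is zero unless $D>0$.

Let $D>0$. Then $\tilde z_j>0$ for all outgoing $j$, so $S(\tilde u)\ge S(u)$. If $\sum_i\tilde\gamma_i=S(\tilde u)$, then $D'\le0$. Otherwise $h=\tilde h=\infty$. In that case $\delta_i>0$ implies $\tilde\gamma_i=\tilde u_i=c_i$, and so $E'=2\sum_{\delta_i>0}\delta_i'\le0$. Thus $E\equiv0$.

(ii) We use that the structure $\R_{\rm an}$ is o-minimal \cite{DM96}: a subset of $\R$ defined by a first order formula from polynomials and analytic functions restricted to compact boxes is a finite union of points and intervals. By \eqref{eq:G}, $G$ and therefore $g_l=G'$ are defined by such a formula on each $[0,T]$. So is the set of $t\in[0,T]$ at which $u^Z(t)$ has a given type. Hence Proposition~\ref{prop:type} applies.

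(iii) Fix a metric for locally uniform convergence on $C([0,+\infty[;\X)$. By Theorem~\ref{th:ex}(ii), the data having two solutions at distance at least $1/k$ form a closed set. So the data with a unique solution form a $G_\delta$ set. By (ii) it contains the piecewise constant data, which are dense.
\end{proof}

\section{Failure of uniqueness and of existence}\label{sec:counter}

In this section all roads have the same flux $f\in C^\infty([0,1])$ satisfying (H), with maximum $c$. An example is $f(\rho)=\rho(1-\rho)$. We can prescribe the free fluxes directly, thanks to the following fact.

\begin{prop}\label{prop:real}
Let $0<\bar g<c$. Let $g\in C^\infty([0,+\infty[)$ equal $\bar g$ for $t\ge1$ and be close enough to $\bar g$ in $C^1$. Then $g$ is the free flux of a smooth datum, constant for $|x|\ge L$, which depends continuously on $g$ in $C^1$.
\end{prop}

\begin{proof}
Let $r(s)<\rc$ solve $f(r(s))=g(s)$, and put $v=f'(r)>0$. For each $t\ge0$, the map $s\mapsto-v(s)(s-t)$ on $[t,+\infty[$ has derivative at most $-v(s)+s|v'(s)|$. This is negative and bounded away from zero, so the map is a diffeomorphism onto $]-\infty,0]$. Hence $\rho(t,-v(s)(s-t))=r(s)$ defines a classical solution, whose datum has the stated properties. Its demand at $x=0$ is $g(t)<c$. By Proposition~\ref{prop:road}(b), $z\equiv0$, so $g$ is the free flux.
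\end{proof}

\subsection{A continuum of solutions}

\begin{theorem}\label{th:nonun}
Let $A$ be positive and of rank at least two. Number the incoming roads so that the first two columns differ, and suppose that
\begin{equation}\label{eq:P}
p_2<p_1,\qquad a_{j1}+a_{j2}\,\frac{p_2}{p_1}<1\quad\text{for all }j.
\end{equation}
Then there is a $C^\infty$ datum $\rho_0$ for which $\PRS=\SPRS$ has solutions $\rho^\theta$, $\theta\in[0,1]$, with the following properties.
\begin{enumerate}
\item[(i)] The datum is constant on all roads but one. There it is a compactly supported perturbation of a constant, arbitrarily small in $C^1$.
\item[(ii)] The $\rho^\theta$ are pairwise different on every interval $[0,T]$, and their boundary fluxes have bounded variation.
\item[(iii)] For each $\theta$ there are smooth data tending to $\rho_0$ in $C^1$ whose solutions are unique and tend to $\rho^\theta$. Hence no selection of solutions is continuous at $\rho_0$.
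\end{enumerate}
\end{theorem}

Since $a_{j1}<1$, condition \eqref{eq:P} holds whenever $p_2/p_1$ is small. With Theorem~\ref{th:un}(i), this shows that \emph{a positive matrix gives uniqueness for all priorities and all data if and only if it has rank one}. The condition also holds in Case II of the simulations in \cite{DGP}, where
\[
A=\begin{pmatrix}0.5&0.6\\0.5&0.4\end{pmatrix},\qquad P=(0.7,\,0.3).
\]
If $f''<0$, the proof of Theorem~\ref{th:ex}(iii) shows that $\rho^\theta(t,\cdot)\in BV$ for a.e.\ $t$, so all these solutions lie in the class used in \cite{DGP}.

The example starts from a state in which road $1$ has just reached capacity. Raising $h$ then speeds up road $2$ only, while lowering $h$ slows both roads. Alternating the two regimes against two outgoing constraints multiplies a perturbation by a fixed factor $\lambda>1$. We let infinitely many such cycles accumulate at $t=0$.

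\begin{proof}
\textbf{Step 1: the datum.} Put $H=c/p_1$, and for outgoing $l$ put
\[
\beta_l=a_{l1}p_1+a_{l2}p_2,\qquad\alpha_l=a_{l2}p_2/\beta_l>0 .
\]
By \eqref{eq:P}, $Hp_2<c$ and $H\beta_l<c$. The first two columns are not proportional, so there are outgoing roads $j,k$ with $\lambda:=\alpha_k/\alpha_j>1$.

Let $\psi(s)=\exp\big(4-\frac1{s(1-s)}\big)$ on $]0,1[$ and $\psi=0$ elsewhere. It increases to $\psi(1/2)=1$ and then decreases, and $\psi'$ is piecewise monotone. With $t_\nu=1/\nu$ and $\varepsilon>0$ small, define
\[
\sigma(t)=\varepsilon\sum_{\nu\ge1}\lambda^{-\nu}\,\psi\Big(\frac{t-t_{\nu+1}}{t_\nu-t_{\nu+1}}\Big).
\]
This function is $C^\infty$, because $\lambda^{-\nu}$ decays faster than any power of $\nu$. We prescribe
\[
g_1=g_2=c,\qquad g_i=0\ \ (3\le i\le n),\qquad g_j=\beta_jH,\qquad g_k=\beta_k(H+\sigma'),
\]
and $g_l=c$ on the other outgoing roads. Constant data and Proposition~\ref{prop:real} realize these free fluxes and give (i).

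\textbf{Step 2: a class of solutions.} Let $X,Y$ be nondecreasing Lipschitz functions with small derivatives, such that $X(0)=Y(0)=0$ and
\begin{equation}\label{eq:XY}
X'Y'=0\ \text{ a.e.},\qquad X=\max\{\alpha_jY,\ \alpha_kY-\sigma\}.
\end{equation}
Put $h=H-X'+Y'$ and
\[
\gamma_1=c-p_1X',\qquad\gamma_2=p_2h,\qquad\gamma_i=0\ \ (3\le i\le n).
\]
We claim that $\gamma$ solves the reduced problem. For outgoing $l$ we have $(B\gamma)_l=\beta_l(H-X'+\alpha_lY')<c$. Therefore
\[
z_j=\beta_j(X-\alpha_jY),\qquad z_k=\beta_k(X-\alpha_kY+\sigma).
\]
By \eqref{eq:XY}, both are nonnegative and at each time one of them vanishes. The other $z_l$ are clearly nonnegative. So, for a.e.\ $t$, $\gamma\in\Omega(u)$ and one of the constraints $j,k$ is tight.

Since $X'Y'=0$, we have $\gamma_i=\min\{u_i,hp_i\}$ for all $i$. Thus each incoming road either meets its own constraint, or has the highest level $h$ and feeds the tight outgoing road. This is the bottleneck property, so $\gamma=Q(u)$.

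\textbf{Step 3: solutions of \eqref{eq:XY}.} For $\theta\in[0,1]$ let $x_\nu=\theta\varepsilon\lambda^{-\nu}/(\lambda-1)$. On $[t_{\nu+1},t_\nu]$ define
\[
\begin{array}{lll}
X=x_\nu,&Y=\min\{x_\nu/\alpha_j,\ (x_\nu+\sigma)/\alpha_k\}&\text{on the first half},\\[4pt]
X=\max\{x_\nu,\ \lambda x_\nu-\sigma\},\quad&Y=x_\nu/\alpha_j&\text{on the second half}.
\end{array}
\]
Keep $X,Y$ constant for $t\ge1$.

At the midpoint $\sigma=\varepsilon\lambda^{-\nu}\ge(\lambda-1)x_\nu$, so both lines give $(x_\nu,x_\nu/\alpha_j)$. At $t_{\nu+1}$ the value is $(x_\nu,x_\nu/\alpha_k)$. At $t_\nu$ it is $(\lambda x_\nu,x_\nu/\alpha_j)=(x_{\nu-1},x_{\nu-1}/\alpha_k)$. So $X$ and $Y$ are continuous and tend to $0$ as $t\to0$. They are nondecreasing and satisfy \eqref{eq:XY}.

On each half, $X'$ and $Y'$ vanish outside a subinterval, on which one of them equals $-\sigma'$ or $\sigma'/\alpha_k$ respectively. Hence they are $O(\varepsilon)$, and their variations are summable in $\nu$. Finally $X(t_{\nu+1})=x_\nu$ determines $\theta$ for every $\nu$. This proves (ii).

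\textbf{Step 4: approximation.} Fix $\theta$ and a large $\nu$. On $[0,t_{\nu+1}]$ replace $\sigma$ by $0$, and add to $g_j$ the multiple of $\psi(t/t_{\nu+1})$ with integral $\beta_jx_\nu(1-1/\lambda)$. These changes tend to zero in $C^1$, and so do the changes in the datum.

On $[0,t_{\nu+1}]$ the constant $\gamma=(c,Hp_2,0,\dots,0)$ solves the new problem, with $k$ tight. It reaches the same values of $z_j$ and $z_k$ at $t_{\nu+1}$ as the solution of Step 3. The other components of $u$ are constant, so it can be continued by that solution.

To the right of any time at most one $g_l$ varies, and it does so monotonically. Since types are semialgebraic, Proposition~\ref{prop:type} shows that the new problem has no other solution. As $\nu\to\infty$ its boundary fluxes tend to those of $\rho^\theta$, and \eqref{eq:K} gives (iii).
\end{proof}

\subsection{A Cauchy problem with no solution}

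\begin{theorem}\label{th:nonex}
Consider $\PRS$ on the $3\times2$ junction with
\[
A=\begin{pmatrix}1/2&0&0\\1/2&1&1\end{pmatrix},\qquad P=\Big(\frac12,\frac18,\frac38\Big).
\]
There is a $C^\infty$ datum of bounded variation that has no solution on any interval $[0,T]$, $T>0$.
\end{theorem}

\begin{proof}
Let $\chi$ be smooth, supported in $[0,1]$, small in $C^1$, and equal to a positive multiple of $e^{-1/t}\sin(1/t)$ near $0$. By Proposition~\ref{prop:real} we may prescribe
\[
g_1=c,\quad g_2=\frac c4+\chi,\quad g_3=\frac c4-\chi,\quad g_4=\frac c2,\quad g_5=c .
\]
Suppose $\gamma$ solves the reduced problem with the rule \eqref{eq:hard}. Then $u_1=u_5=c$, the function $z_1$ is nondecreasing, and
\[
z_4=\tfrac12z_1,\qquad z_5=\tfrac12z_1+z_2+z_3 .
\]

\textbf{Case A: $z_1(t)>0$ for all $t>0$.} Then $u_4=c$, so constraint $4$ cannot be tight. At a.e.\ time, either constraint $5$ is tight, or $h=\infty$ and $\gamma_i=u_i\ge g_i$ for $i=1,2,3$. In both cases $(B\gamma)_5\ge c$. Hence $z_5\equiv0$, which forces $z_1\equiv0$, a contradiction.

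\textbf{Case B: $z_1=0$ on some $[0,t_0]$, $t_0>0$.} There $\gamma_1=c$, so $h\ge2c$. Also $u_4=c/2$, so \eqref{eq:hard} gives $h\le2c$. Therefore
\[
\gamma_2=\min\{u_2,c/4\},\qquad\gamma_3=\min\{u_3,3c/4\}\ge g_3 .
\]
Choose $t_1\in\,]0,t_0[$ at which $\chi$ changes from positive to negative. Since $z_2'\ge\chi$, we have $z_2(t_1)>0$. Just after $t_1$ we thus have $u_2=c$ and $\gamma_2=c/4$. This gives $(B\gamma)_5\ge c-\chi>c$, a contradiction.
\end{proof}

The example uses the tie rule in Algorithm 1 of \cite{DGP}. We leave open whether $\PRS$ with vanishing entries always has a solution when $n=2$, and for which priorities outside \eqref{eq:P} uniqueness holds.

\section{Appendix: The problem on a single road}

We work on an incoming road and drop the index $l$. For $t\ge0$ let
\[
K(t,x)=\max_{r\in[0,1]}\big(tf(r)-xr\big).
\]
This function is positively homogeneous and subadditive, and $K(t,0)=ct$. It equals $0$ for $x\ge Lt$ and $-x$ for $x\le-Lt$. The maximum is attained at some $r\ge\rc$ if $x\le0$, and at some $r\le\rc$ if $x\ge0$.

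A \emph{potential} of $\rho$ is a Lipschitz function $U$ with $\partial_tU=f(\rho)$ and $\partial_xU=-\rho$. On the whole line, potentials of entropy solutions are characterized by the Lax formula \cite{L57}
\begin{equation}\label{eq:Lax}
U(t,x)=\min_{|y-x|\le L(t-s)}\big\{U(s,y)+K(t-s,x-y)\big\},\qquad s<t.
\end{equation}
It extends from smooth uniformly concave fluxes to (H), because both sides are stable under uniform approximation of $f$.

\begin{proof}[Proof of Proposition~\ref{prop:road}]
Given $\varphi$, let $N(t)=\int_0^t\varphi$. On the boundary $\Sigma$ of the quadrant $\{t\ge0,\,x\le0\}$ put $b(0,y)=\int_y^0\rho_0$ and $b(s,0)=N(s)$. Define
\begin{equation}\label{eq:W}
W(t,x)=\min_{(s,y)\in\Sigma,\ s\le t}\big\{b(s,y)+K(t-s,x-y)\big\}.
\end{equation}
A minimizer can be found in the backward cone $|x-y|\le L(t-s)$. To see this, orient $\Sigma$ from $y=-\infty$ to the origin and then upwards. Before the cone, the expression equals $b(0,y)$, which is nonincreasing. After the cone, it equals $b(s,y)+y-x$, which is nondecreasing.

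For the same reason, the minimum in \eqref{eq:G} may be taken over all $y\le0$. Since $0\le\partial_tK\le c$, we get $0\le G'\le c$. Also $G(0)=0$, so $z=G-N$.

\textbf{Part (a), necessity.} Let $\rho$ have boundary flux $\varphi$, and let $U$ be its potential with $U=b$ on $\Sigma$. The form of $\nabla U$ gives
\begin{equation}\label{eq:sub}
U(t,x)\le U(s,y)+K(t-s,x-y),\qquad s\le t,
\end{equation}
in the closed quadrant. Taking $x=0$ and $s=0$ gives $N\le G$.

Fix $(t,x)$. Among the points $(s,y)$ of its backward cone that give equality in \eqref{eq:sub}, choose one with least $s$. If it were interior, \eqref{eq:Lax} would hold near it, by finite speed of propagation. Subadditivity would then give an earlier point with equality. So the point lies on $\Sigma$, and $U=W$. This also proves uniqueness.

\textbf{Part (a), sufficiency.} Suppose $N\le G$. Together with $0\le\rho_0\le1$ and $\varphi\le c$, this says that $b$ satisfies \eqref{eq:sub} on $\Sigma$. So $W=b$ on $\Sigma$. By subadditivity $W$ satisfies \eqref{eq:sub} everywhere. In particular $\rho:=-\partial_xW\in[0,1]$.

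Let $0\le s<t$ and $x<-L(t-s)$. The segment from $(t,x)$ to a minimizer in the backward cone meets time $s$, and $K$ is additive along it. Hence $W$ satisfies \eqref{eq:Lax} in this region, and is there the potential of an entropy solution. These regions cover the open quadrant. So $\rho$ is an entropy solution with datum $\rho_0$. Its boundary flux is $\varphi$, because $W(\cdot,0)=N$.

\textbf{Part (b).} Suppose $N(t_0)<G(t_0)$. By continuity, for $(t,x)$ near $(t_0,0)$ the minimum in \eqref{eq:W} is attained at a point $(s,0)$. For $x<x'\le0$ we get
\[
W(t,x)-W(t,x')\ge K(t-s,x)-K(t-s,x')\ge\rc(x'-x).
\]
So $\rho\ge\rc$ near $(t_0,0)$, and the demand is $c$.

On $\{N=G\}$ we have $\varphi=g$ a.e., so it suffices to show that $\rho(t,0)\le\rc$ a.e.\ there. On the subset where $N(t)=ct$, we have $\varphi=c$ and $\rho(t,0)=\rc$ a.e. At the other times a minimizer $y$ in \eqref{eq:G} is negative. For $y\le x\le0$,
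\[
\int_x^0\rho(t,\cdot)=W(t,x)-G(t)\le K(t,x-y)-K(t,-y)\le\rc|x| .
\]
Dividing by $|x|$ and passing to the strong trace gives the claim.

\textbf{Part (c).} The solution with $\varphi=g$ has trace at most $\rc$. For two solutions with this property, the boundary integrand in \eqref{eq:K} is the absolute difference of the boundary fluxes. Hence $\int_0^T|g-\tilde g|\le\int_{-LT}^0|\rho_0-\tilde\rho_0|$. Comparing the solution with its translate in time and using \eqref{eq:short}, we also get
\[
\int_0^\infty|g(t+\tau)-g(t)|\,dt\le L\tau(\TV(\rho_0)+1).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:BV}
Let $f\in C^2([0,1])$ with $f''\le-\mu<0$. Suppose that $\rho_0$, the boundary flux $\varphi$ and $f(\rho(t,\cdot))$ have bounded variation, and that $\varphi$ is differentiable at $t>0$. Then $\rho(t,\cdot)\in BV$.
\end{prop}

\begin{proof}
For $x<-Lt$ this follows from the theory on the line. For $x<0$ choose a minimizer $(s,y)$ of \eqref{eq:W} in the backward cone, and let $\tau(x)=t-s\ge\min\{t,|x|/L\}$. The function $K(\tau,\cdot)$ is $C^1$, with second derivative at most $1/(\mu\tau)$, and a translate of it touches $W(t,\cdot)$ from above at $x$. So $W(t,\cdot)$ is locally semiconcave and $\rho(t,\cdot)$ is locally BV on $]-\infty,0[$. Moreover, the negative part of $\partial_x\rho$ has a density $\omega\le1/(\mu\tau)$. As $\rho$ is bounded, it suffices to show that $\omega$ is integrable near $0$.

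Fix a small $\eta\in\,]0,t[$. Where $\tau\ge\eta$, $\omega$ is bounded. Where $|f'(\rho)|\ge\eta$, we have $\omega\le|\partial_xf(\rho)|/\eta$ a.e., which is integrable.

At a.e.\ remaining point, $s>0$, $y=0$, and $r=\rho(t,x)$ is the maximizer in $K(\tau,x)$. It is interior, so $x=\tau f'(r)$. Minimality in $s$ gives $\varphi(s-)\le f(r)\le\varphi(s+)$. Hence $|f(r)-\varphi(t)|\le C\tau$, with $C$ independent of $\eta$. If $\varphi(t)<c$, there are no such points when $\eta$ is small. If $\varphi(t)=c$, then $f'(r)^2\le C(c-f(r))\le C\tau$. So $|x|\le C\tau^{3/2}$ and $\omega\le C|x|^{-2/3}$.
\end{proof}

\begin{remark}\label{rem:BV}
Under (H) alone, BV data need not give BV densities. Let $r_k\downarrow\rc$, $k\ge0$. Let $f$ be affine on $[r_0,1]$ with $f(r_0)>c/2$, and have slope $-v_k$ on $[r_{k+1},r_k]$, where $\sum_kv_k<\infty$. During $[1-2^{-k},1-2^{-k-1}]$, let a continuous $r(t)$ move from $r_k$ to $r_{k+1}$ inside $[r_{k+1},r_k]$ with variation $1$. Put $r=\rc$ for $t\ge1$. Then $f(r)\in BV$.

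Take a $1\times2$ junction with $a_{21}=a_{31}=1/2$, $\rho_{0,1}=r_0$ and $\rho_{0,3}=\rc$. Since $f$ is affine on $[r_0,1]$, some BV datum on road $2$ has free flux $f(r)/2$. The solution is unique by Theorem~\ref{th:un}(i), and has $\gamma_1=f(r)$. On road $1$ the values $r(s)$ travel along lines of speed $-v_k$, which never meet. So $\TV(\rho_1(t,\cdot))=\infty$ for all $t\ge1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACD17} B. Andreianov, G. M. Coclite and C. Donadello, Well-posedness for vanishing viscosity solutions of scalar conservation laws on a network, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 5913--5942.

\bibitem{BBBP} C. Balzotti, R. Bianchini, M. Briani and B. Piccoli, Adapting Priority Riemann Solver for GSOM on road networks, arXiv:2412.18560.

\bibitem{BG92} D. Bertsekas and R. Gallager, \emph{Data Networks}, 2nd ed., Prentice Hall, 1992.

\bibitem{BNg15} A. Bressan and K. T. Nguyen, Conservation law models for traffic flow on a network of roads, \emph{Netw. Heterog. Media} 10 (2015), 255--293.

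\bibitem{BNo17} A. Bressan and A. Nordli, The Riemann solver for traffic flow at an intersection with buffer of vanishing size, \emph{Netw. Heterog. Media} 12 (2017); arXiv:1512.03269.

\bibitem{BY15} A. Bressan and F. Yu, Continuous Riemann solvers for traffic flow at a junction, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 4149--4171.

\bibitem{CGP05} G. M. Coclite, M. Garavello and B. Piccoli, Traffic flow on a road network, \emph{SIAM J. Math. Anal.} 36 (2005), 1862--1886.

\bibitem{DGP} M. L. Delle Monache, P. Goatin and B. Piccoli, Priority-based Riemann solver for traffic flow on networks, arXiv:1606.07418.

\bibitem{DM96} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem{GP09} M. Garavello and B. Piccoli, Conservation laws on complex networks, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1925--1951.

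\bibitem{HPS16} K. Han, B. Piccoli and W. Y. Szeto, Continuous-time link-based kinematic wave model: formulation, solution existence, and well-posedness, \emph{Transportmetrica B} 4 (2016); arXiv:1208.5141.

\bibitem{HR95} H. Holden and N. H. Risebro, A mathematical model of traffic flow on a network of unidirectional roads, \emph{SIAM J. Math. Anal.} 26 (1995), 999--1017.

\bibitem{H21} Y. Holle, Entropy dissipation at the junction for macroscopic traffic flow models, arXiv:2105.15003.

\bibitem{K70} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{L57} P. D. Lax, Hyperbolic systems of conservation laws II, \emph{Comm. Pure Appl. Math.} 10 (1957), 537--566.

\bibitem{N93} G. F. Newell, A simplified theory of kinematic waves in highway traffic, part I, \emph{Transportation Res. B} 27 (1993), 281--287.

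\bibitem{P07} E. Yu. Panov, Existence of strong traces for quasi-solutions of multidimensional conservation laws, \emph{J. Hyperbolic Differ. Equ.} 4 (2007), 729--770.

\bibitem{Y97} R. R. Yager, On the analytic representation of the Leximin ordering and its application to flexible constraint propagation, \emph{European J. Oper. Res.} 102 (1997), 176--192.

\end{thebibliography}

\end{document}
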